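\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}_{\varphi}}
\newcommand{\Gell}{G(F)_{\mathrm{ell}}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}

\title{Stability of elliptic Fargues--Scholze $L$-packets\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
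\maketitle

\begin{abstract}
Let $\pi$ be an irreducible representation of a reductive group over a non-archimedean local field, with elliptic Fargues--Scholze parameter. Fu attached to $\pi$ a virtual character supported on its $L$-packet, and deduced its stability from an equidistribution theorem for weight multiplicities. We give a shorter proof. Hecke operators average a character over an elliptic stable class with non-negative weights, so the character of an eigensheaf is constant on the class by the maximum principle. We also prove non-vanishing, for which the normalization has to be changed when the center is not compact.
\end{abstract}

\tableofcontents

\section{Introduction}

Every discrete series $L$-packet is expected to support a non-zero stable character. For many explicitly constructed packets this is a theorem, see for instance \cite{Art13,DR09}. Fu \cite{Fu} established it for the packets that the construction of Fargues and Scholze \cite{FS} attaches to elliptic parameters. The purpose of this note is to simplify the proof.

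Let $G$ be a connected reductive group over a non-archimedean local field $F$ with absolute Galois group $\Gamma$. Put $Z:=Z(\hG)^{\Gamma}$ and $r:=\dim Z$, so that $r$ is the split rank of the center of $G$. Let $\varphi$ be an \emph{elliptic} $L$-parameter: it is semisimple, and its centralizer $S_\varphi$ is finite modulo $Z$. Write $\Pi_\varphi$ for the set of irreducible smooth representations of $G(F)$ with Fargues--Scholze parameter $\varphi$. For $\pi\in\Pi_\varphi$, Fu considers the complex of representations
$$\pi_0:=i_1^*\bigl(i_{\varphi*}\cO(S_\varphi/Z)*i_{1!}\pi\bigr).$$
Here $*$ is the spectral action, $i_\varphi$ embeds $[*/S_\varphi]$ in the stack of $L$-parameters, and $i_1$ embeds $[*/G(F)]$ in $\Bun_G$.

We work with a variant that behaves well for every $r$. In Subsection \ref{Sub_FS} we define a finite group $\Sigma$ with $S_\varphi/Z\subseteq\Sigma\subseteq\hG/Z$, and obtain from $*$ a monoidal action $\star$ of $\Rep(\Sigma)$. Let
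$$\tpi:=\cO(\Sigma)\star\pi .$$
Its total cohomology has finite length, with constituents in $\Pi_\varphi$ (Lemma \ref{Lem_action}). Hence its Harish-Chandra character $\Theta_{\tpi}$ is a $\mathbb{Z}$-linear combination of characters of members of $\Pi_\varphi$. Let $\Gell$ be the set of elliptic strongly regular semisimple elements of $G(F)$.

\begin{theorem}\label{Thm_main}
Let $\varphi$ be elliptic and $\pi\in\Pi_\varphi$.
\begin{enumerate}
\item The function $\Theta_{\tpi}$ on $\Gell$ is invariant under $G(\overline F)$-conjugacy. If $F$ has characteristic zero, $\Theta_{\tpi}$ is a stable distribution on $G(F)$.
\item The coefficient of $\Theta_\pi$ in $\Theta_{\tpi}$ is positive, and $\Theta_{\tpi}$ is not identically zero on $\Gell$.
\item If $r=0$, then $\pi_0=\tpi$. In general, with $e:=[\Sigma:S_\varphi/Z]$,
$$\pi_0^{\oplus e}\cong\bigoplus_{j=0}^{r}\tpi[j]^{\oplus\binom rj}.$$
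\end{enumerate}
\end{theorem}

For $r=0$ this is the main theorem of \cite{Fu} (Theorems 1.0.3, 4.3.3 and 4.3.6 there). For $r>0$, part 3 gives $\Theta_{\pi_0}=0$; already for $G=\mathbb{G}_m$ one has $\pi_0=\pi\oplus\pi[1]$. In that case $\Theta_{\pi_0}$ is still stable, but the non-vanishing asserted in \cite{Fu} needs a correction. The complex $\tpi$ provides it, since it has the same constituents as $\pi_0$ and its character has all the asserted properties.

\subsection{Sketch of the proof}

Two ingredients come from \cite{Fu}, where the idea of combining them is credited to Scholze. First, acting by a regular representation produces a Hecke eigensheaf. Second, Hansen, Kaletha and Weinstein \cite{HKW} compute the effect of a Hecke operator on elliptic character values. Together they give, for $V\in\Rep(\hG/Z)$ and $g\in\Gell$,
$$\sum_{\lambda}\dim V[\lambda]\,\bigl(\Theta_{\tpi}(g)-\Theta_{\tpi}(g_\lambda)\bigr)=0,$$
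where $g_\lambda$ is a stable conjugate of $g$ determined by the weight $\lambda$.

Now choose $g$ to maximize $\operatorname{Re}\Theta_{\tpi}$ within its stable class. The real part of each term is non-negative, hence zero. Every stable conjugate of $g$ occurs for some $V$, so $\operatorname{Re}\Theta_{\tpi}$ is constant on the class. The same applies to $\operatorname{Im}\Theta_{\tpi}$.

\subsection{Comments on Theorem \ref{Thm_main}}

The previous paragraph replaces the technical part of \cite{Fu}, namely Section 3 and the equidistribution theorem of Subsection 4.3. That part applies the Weyl character formula to a sequence of highest weights, estimates the growth of Fourier coefficients on a finite abelian group, and passes to a limit. Hansen \cite{Han} has since used Fu's averaging to prove that excursion operators are stable.

The closest later work is that of Kazhdan and Varshavsky \cite{KV}. They decompose the span of the characters of $\Pi_\varphi$ under the class functions on $S_\varphi/Z$ and prove that this is an endoscopic decomposition. Their result includes stability and goes beyond it. To reach stability by Fourier analysis, even without a limit, one has to view a stable class as a torsor under a finite abelian group, recognize Hecke operators as convolutions, and identify their eigenvalues. None of these steps occurs here: we use only that weight multiplicities are non-negative. The maximum principle itself is the textbook one for finite Markov chains \cite[Section 1.5]{LP}.

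As in \cite{Fu}, a theorem of Arthur takes us from $\Gell$ to $G(F)$. Our proof that $\Theta_\pi$ occurs in $\Theta_{\tpi}$ adapts the degree argument of \cite[Lemma 4.3.5]{Fu}. If $F$ has characteristic zero and $r=0$, the proof is complete at the end of Subsection \ref{Sub_coeff}. The last two subsections deal with points not addressed in \cite{Fu}: non-vanishing on $\Gell$ in positive characteristic, and the normalization for $r>0$.

One caveat concerns the cited input. The paper \cite{HKW} is written for $p$-adic fields, while \cite{Fu} applies its formula (Theorem \ref{Thm_HKW} below) over every $F$. We do the same and do not reprove it. In positive characteristic our result therefore rests on the equal characteristic form of that formula, exactly as Fu's does.

\section{Basic notions}

Let $p$ be the residue characteristic of $F$. Fix a prime $\ell\neq p$ and an isomorphism $\Ql\cong\mathbb{C}$; this is our field of coefficients. For an algebraic group $H$, we write $\Rep(H)$ for its finite-dimensional representations. Recall that $X^*(Z)=\pi_1(G)_\Gamma$.

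\subsection{The Kottwitz set}

Let $g\in\Gell$, with centralizer $T_g$. Let $[[g]]$ be the set of $G(F)$-conjugacy classes of elements of $G(F)$ that are $G(\overline F)$-conjugate to $g$. It is finite because $H^1(F,T_g)$ is finite. By Steinberg's theorem, each such element is $g'=ygy^{-1}$ with $y\in G(\breve F)$. Denote by $\inv(g,g')$ the class of $y^{-1}\sigma(y)$ in $B(T_g)=X_*(T_g)_\Gamma$, where $\sigma$ is the Frobenius.

Directly from the definitions, $\inv(g,-)$ is a bijection from $[[g]]$ onto the fiber of $B(T_g)\to B(G)$ over $1$. Since $T_g$ is elliptic, the latter map has basic image, and a basic class is determined by its image in $\pi_1(G)_\Gamma$ \cite[2.4, 5.3, 5.6]{Kot85}. Thus
$$\inv(g,-):[[g]]\xrightarrow{\ \sim\ }\ker\bigl(X_*(T_g)_\Gamma\to X^*(Z)\bigr).$$
Identify $X_*(T_g)$ with the weight lattice $X^*(\widehat T)$ of $\hG$ by choosing a Borel subgroup over $\overline F$ containing $T_g$. A weight $\lambda$ that is trivial on $Z$ then determines a class $g_\lambda\in[[g]]$, whose invariant is the image of $\lambda$. Every class in $[[g]]$ is of this form.

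\subsection{Recollections on Fargues--Scholze}\label{Sub_FS}

Let $\Par:=[Z^1(W_F,\hG)/\hG]$ and $\mathrm{D}(\Bun_G):=\mathrm{D}_{\mathrm{lis}}(\Bun_G,\Ql)$. We use the following results of \cite{FS}.

\begin{enumerate}
\item[(a)] The connected components of $\Bun_G$ are indexed by $X^*(Z)$. Each contains exactly one basic stratum, which is open. For a complex $M$ of smooth representations, $i_{1!}M$ is compact and ULA if and only if $\bigoplus_jH^j(M)$ has finite length (Sections IV.1 and VII.7).
\item[(b)] The Hecke operators $T_V$, for $V\in\Rep(\hG)$, preserve compact objects and ULA objects (Theorem IX.2.2). If $Z$ acts trivially on $V$, then $T_V$ respects each connected component (see \cite[Lemma 5.3.2]{Zou}).
\item[(c)] Perfect complexes on $\Par$ act on the compact objects of $\mathrm{D}(\Bun_G)$, and $V\otimes\cO_{\Par}$ acts as $T_V$. The resulting action of the ring $\cO(\Par)$ on an irreducible representation is evaluation at its parameter (Section X.1).
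\item[(d)] The connected component $C_\varphi\subseteq\Par$ of an elliptic $\varphi$ consists of the twists $a\varphi$ by the unramified characters sending Frobenius to $a\in A:=Z^\circ$. A sheaf on which the idempotent of $C_\varphi$ acts as the identity vanishes on all non-basic strata. The members of $\Pi_\varphi$ are supercuspidal and share a central character (Section X.2 and Theorem IX.0.5).
\end{enumerate}

If $r=0$, then $C_\varphi=[*/S_\varphi]$, and the group $\Sigma$ that we now define is $S_\varphi/Z$. In general, let $\tS\subseteq\hG\times A$ be the stabilizer of $\varphi$ for conjugation and twisting. The scheme $Z^1(W_F,\hG)$ is reduced \cite{DHKM}, so by (d) its component through $\varphi$ is $(\hG\times A)/\tS$. Therefore
$$C_\varphi=[A/\tS].$$
The projection $\tS\to\hG$ is injective, and $\tS\to A$ has kernel $S_\varphi$. The image $\Delta\subseteq A$ of the latter is killed by every $\Gamma$-invariant character of $\hG$, so it is finite. Hence $\Sigma:=\tS/Z$ is a finite subgroup of $\hG/Z$, containing $S_\varphi/Z$ with index $e=|\Delta|$.

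Each $W\in\Rep(\Sigma)$ defines a vector bundle $\underline W$ on $C_\varphi$, which we extend by zero to $\Par$. This construction respects sums and tensor products. For $V\in\Rep(\hG/Z)$ it sends $V|_\Sigma$ to $V\otimes\cO_{C_\varphi}$.

Let $\cD$ be the full subcategory of the derived category of smooth $G(F)$-representations whose objects have total cohomology of finite length, with constituents in $\Pi_\varphi$.

\begin{lemma}\label{Lem_action}
Let $M\in\cD$ and $W\in\Rep(\Sigma)$. Then $i_{1!}M\cong i_{1*}M$, and $\underline W*i_{1!}M\cong i_{1!}(W\star M)$ for an object $W\star M$ of $\cD$. Moreover $\mathbf 1\star M\cong M$.
\end{lemma}

\begin{proof}
By (c), a complex of finite length lies in $\cD$ if and only if each $f\in\cO(\Par)$ with $f(\varphi)=0$ acts nilpotently on it. So the idempotent of $C_\varphi$ is the identity on $M$. By full faithfulness, it is also the identity on $i_{1!}M$ and $i_{1*}M$. This gives the last claim and, by (a) and (d), the first.

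Since $W$ is a direct summand of $V|_\Sigma$ for some $V\in\Rep(\hG/Z)$, it remains to consider $T_Vi_{1!}M$. By (b), this sheaf is compact, ULA and supported on the neutral component. The functions $f$ act nilpotently on it because $T_V$ is $\cO(\Par)$-linear. We conclude by (d) and (a).
\end{proof}

Thus $\star$ is a monoidal action of $\Rep(\Sigma)$ on $\cD$ by exact functors. For $V\in\Rep(\hG/Z)$ we write $T_VM:=V|_\Sigma\star M$, which is also $i_1^*T_Vi_{1*}M$.

\subsection{Harish-Chandra characters}

The character of a representation of finite length is a locally constant class function on the regular semisimple set \cite{HC80}. For a complex we set $\Theta_M:=\sum_j(-1)^j\Theta_{H^j(M)}$.

\begin{theorem}\label{Thm_Arthur}
Suppose that $F$ has characteristic zero. Let $\Theta$ be a non-trivial linear combination of the characters of distinct irreducible supercuspidal representations with a common central character.
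\begin{enumerate}
\item $\Theta$ is not identically zero on $\Gell$.
\item If $\Theta$ is constant on $[[g]]$ for each $g\in\Gell$, it is a stable distribution.
\end{enumerate}
\end{theorem}

For a unitary central character, part 1 follows from the orthogonality relations \cite[Section 6]{Art93}, and part 2 is due to Arthur \cite[Theorems 6.1 and 6.2]{Art96}; see also \cite[Chapter XI]{MW}. One reduces to that case by twisting by an unramified character, which is constant on stable classes.

\subsection{Recollections on Hansen--Kaletha--Weinstein}

We need their formula only for $b=1$. Let $2\rho_G$ be the sum of the positive roots of $G$.

\begin{theorem}[{\cite[Definition 3.2.7, Proposition 6.4.5, Theorem 6.5.2]{HKW}}]\label{Thm_HKW}
Let $V\in\Rep(\hG/Z)$ be irreducible of highest weight $\mu$, and let $\tau$ be a representation of $G(F)$ of finite length. For $g\in\Gell$,
$$\Theta_{i_1^*T_{V^\vee}i_{1*}\tau}(g)=(-1)^{\langle\mu,2\rho_G\rangle}\sum_\lambda\dim V[\lambda]\,\Theta_\tau(g_\lambda),$$
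where $\lambda$ runs over the weights of $V$ and $V[\lambda]$ is the weight space.
\end{theorem}

The sign is $+1$. Indeed, $\langle-,2\rho_G\rangle$ is $\Gamma$-invariant and even on coroots, so modulo $2$ it factors through $\pi_1(G)_\Gamma$, where $\mu$ vanishes. By additivity in $V$ and $\tau$, we obtain
\begin{equation}\label{Eq_HKW}
\Theta_{T_{V^\vee}M}(g)=\sum_\lambda\dim V[\lambda]\,\Theta_M(g_\lambda)
\end{equation}
for all $V\in\Rep(\hG/Z)$, $M\in\cD$ and $g\in\Gell$.

\section{The maximum principle}
\setcounter{theorem}{0}

\begin{proposition}\label{Prop_max}
Let $M\in\cD$ satisfy $T_VM\cong M^{\oplus\dim V}$ for all $V\in\Rep(\hG/Z)$. Then $\Theta_M$ is invariant under $G(\overline F)$-conjugacy on $\Gell$.
\end{proposition}

\begin{proof}
Let $u$ be the real or the imaginary part of $\Theta_M$. It takes finitely many values on a given stable class in $\Gell$. Choose $g$ in the class with $u(g)$ maximal, and let $g'\in[[g]]$. Write $g'=g_\nu$ for a weight $\nu$ trivial on $Z$. The irreducible representation $V$ of $\hG$ with extremal weight $\nu$ is then trivial on $Z$. The hypothesis for $V^\vee$ and Equation \eqref{Eq_HKW} give
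$$\sum_\lambda\dim V[\lambda]\,\bigl(u(g)-u(g_\lambda)\bigr)=0 .$$
All terms are non-negative, so all vanish. As $V[\nu]\neq0$, we get $u(g')=u(g)$.
\end{proof}

\section{Proof of Theorem \ref{Thm_main}}

\subsection{Hecke eigensheaves}

For $W\in\Rep(\Sigma)$, comparing characters shows that $W\otimes\cO(\Sigma)\cong\cO(\Sigma)^{\oplus\dim W}$. Therefore
\begin{equation}\label{Eq_eigen}
W\star\tpi\cong\tpi^{\oplus\dim W}.
\end{equation}
Taking $W=V|_\Sigma$, we see that Proposition \ref{Prop_max} applies to $\tpi$. With Theorem \ref{Thm_Arthur}, this proves part 1 of Theorem \ref{Thm_main}.

\subsection{The coefficient of $\Theta_\pi$}\label{Sub_coeff}

\begin{lemma}\label{Lem_degree}
The representation $\pi$ is a constituent of $H^j(\tpi)$ for $j=0$ and for no other $j$.
\end{lemma}

\begin{proof}
The Bernstein center separates irreducible supercuspidal representations. So every object of $\cD$ is functorially a direct sum, over $\tau\in\Pi_\varphi$, of complexes whose only constituent is $\tau$. Let $E(M)$ be the $\pi$-part of $\cO(\Sigma)\star M$. Since $\mathbf 1$ is a summand of $\cO(\Sigma)$, $\pi$ is a summand of $E(\pi)$. Let $a\le0\le b$ be the lowest and highest degrees in which $E(\pi)$ has cohomology.

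By \eqref{Eq_eigen} with $W=\cO(\Sigma)$, the complex $E(E(\pi))$ is a summand of $E(\pi)^{\oplus|\Sigma|}$, so it lives in degrees $[a,b]$. On the other hand, $E(\pi)$ is an iterated extension of objects $\pi[-j]$ with $a\le j\le b$, beginning with $\pi[-a]$ and ending with $\pi[-b]$. Applying $E$ and taking long exact sequences, we find
$$H^a(E(\pi))\hookrightarrow H^{2a}(E(E(\pi))),\qquad H^{2b}(E(E(\pi)))\twoheadrightarrow H^b(E(\pi)).$$
Hence $2a\ge a$ and $2b\le b$, which forces $a=b=0$.
\end{proof}

So $\Theta_\pi$ has a positive coefficient in $\Theta_{\tpi}$, and $\Theta_{\tpi}$ is a non-zero distribution. In characteristic zero, Theorem \ref{Thm_Arthur} now completes part 2 of Theorem \ref{Thm_main}.

\subsection{Non-vanishing in positive characteristic}

In place of the orthogonality relations we use a congruence that holds over any $F$. It is an elementary counterpart of the fact that, in characteristic zero, the constant term of a supercuspidal character at $1$ is a non-zero multiple of the formal degree (compare \cite{Rog}).

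Let $X_n$ be the set of $g\in\Gell$ of the form $t^{p^n}$, with $t$ in a pro-$p$ subgroup of $T_g(F)$. It is a union of stable classes, because stable conjugation induces $F$-isomorphisms of centralizers. It is non-empty, because $G$ has an elliptic maximal torus \cite[Section 10.5]{KP}, and the $p^n$-th powers of the elements of an open pro-$p$ subgroup are Zariski dense in that torus.

\begin{lemma}\label{Lem_cong}
There exist $c\in\mathbb{C}$, $d\in\mathbb{C}^\times$ and a finitely generated subgroup $L\subseteq\mathbb{C}$ such that $c\,\Theta_\pi(g)\in d+p^nL$ for all $n\geq0$ and $g\in X_n$.
\end{lemma}

\begin{proof}
Let $G^1\subseteq G(F)$ be the subgroup on which all $F$-rational characters have absolute value $1$. It contains every $X_n$. Choose a discrete cocompact subgroup $\Lambda$ of the center of $G(F)$ with $\Lambda\cap G^1=1$. For $h\in C_c^\infty(G^1)$ and elliptic $g\in G^1$, put
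$$O_g(h):=\int_{G(F)/\Lambda}h(x^{-1}gx)\,dx .$$
The integrand has compact support because $g$ is elliptic. We use two standard test functions.

Let $h_\pi$ be the restriction to $G^1$ of a matrix coefficient of $\pi$ whose value at $1$ is the formal degree $d\ne0$. Harish-Chandra's integral formula \cite[Theorem 9]{HC70} gives $O_g(h_\pi)=\Theta_\pi(g)$.

Following \cite[Section 2]{Kot88}, let
$$h_1:=\sum_s(-1)^{\dim s}\vol(G_s/\Lambda)^{-1}\,1_{G_s\cap G^1}.$$
Here $s$ runs over representatives of the $G(F)$-orbits of simplices in the barycentric subdivision of the reduced building, and $G_s$ is the stabilizer of $s$. Then $O_g(h_1)$ is the Euler characteristic of the fixed locus of $g$. That locus is a finite, non-empty, convex subcomplex, so $O_g(h_1)=1$.

Put $c:=h_1(1)$ and $h:=c\,h_\pi-d\,h_1$. Choose a compact open subgroup $K\subseteq G^1$ under which $h$ is bi-invariant. Since $h(1)=0$, the function $h$ vanishes on $K$. We have a finite sum
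$$c\,\Theta_\pi(g)-d=O_g(h)=\sum_{x\in G(F)/K\Lambda}\vol(K\Lambda/\Lambda)\,h(x^{-1}gx).$$
Let $L$ be generated by the finitely many values of $\vol(K\Lambda/\Lambda)\,h$, and let $g=t^{p^n}\in X_n$. Left translation by $t$ on $G(F)/K\Lambda$ preserves the summand, and its orbits have $p$-power size. If the orbit of $x$ has at most $p^n$ elements, then $x^{-1}gx\in K\Lambda\cap G^1=K$, so this orbit contributes zero. Every other orbit contributes an element of $p^nL$.
\end{proof}

\begin{corollary}
For large $n$, the function $\Theta_{\tpi}$ has no zero on $X_n$.
\end{corollary}

\begin{proof}
By Lemma \ref{Lem_cong} and \eqref{Eq_HKW}, for $g\in X_n$ and $V\in\Rep(\hG/Z)$,
\begin{equation}\label{Eq_cong}
c\,\Theta_{T_V\pi}(g)\in d\dim V+p^nL .
\end{equation}
This extends additively to virtual $V$. Take a faithful $U\in\Rep(\hG/Z)$ and set $P(x):=\prod_{1\ne s\in\Sigma}(x-\tr(s|U))$. The roots of $P$ are algebraic integers permuted by Galois conjugation, and none equals $\dim U$. So $P\in\mathbb{Z}[x]$ and $m:=P(\dim U)\ne0$.

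Comparing characters, the virtual representation $V:=|\Sigma|\,P(U)$ restricts to $m\,\cO(\Sigma)$ on $\Sigma$. Thus \eqref{Eq_cong} reads $mc\,\Theta_{\tpi}(g)\in m|\Sigma|d+p^nL$. As $\bigcap_np^nL=0$, this coset does not contain $0$ once $n$ is large.
\end{proof}

This proves part 2 of Theorem \ref{Thm_main} in every characteristic.

\subsection{Comparison with $\pi_0$}

If $r=0$, then $\underline W=i_{\varphi*}W$, so $\tpi=\pi_0$ by definition. In general, let $t_1,\dots,t_r$ be a basis of the characters of the torus $A/\Delta$. The functions $t_k-1$ on $C_\varphi=[A/\tS]$ form a regular sequence cutting out $[\Delta/\tS]=[*/S_\varphi]$. Hence $i_{\varphi*}\mathbf 1$ is the tensor product of the cones of the maps $t_k-1:\cO_{C_\varphi}\to\cO_{C_\varphi}$. By (c), each $t_k-1$ acts on $\pi$ by zero, so each cone sends $\pi$ to $\pi\oplus\pi[1]$. Therefore
$$i_{\varphi*}\mathbf 1*i_{1!}\pi\cong\bigoplus_{j=0}^r i_{1!}\pi[j]^{\oplus\binom rj}.$$
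Now act on both sides by $\underline{\cO(\Sigma)}$. The projection formula gives
$$\underline{\cO(\Sigma)}\otimes i_{\varphi*}\mathbf 1\cong i_{\varphi*}\bigl(\cO(\Sigma)|_{S_\varphi}\bigr)\cong i_{\varphi*}\cO(S_\varphi/Z)^{\oplus e},$$
and applying $i_1^*$ yields part 3 of Theorem \ref{Thm_main}. \qed

\end{document}
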